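\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Integral Massey tensors and simply-connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagy and Nordstr\"om showed that their pentagonal Massey tensor computes the
group of manifolds $\Theta_8(\bigvee^r S^2)$ rationally. We extend this to
$\Theta_m(K)$ for every simply-connected finite complex $K$ and every
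$m\ge 2\dim K+3$. For wedges of $n$-spheres we determine exactly which integral
tensors of Massey products occur. The answer involves vector fields on spheres
and Hopf invariant one. We also prove an integral version of their formality
criterion for $(n{-}1)$-connected manifolds with torsion-free homology and
dimension up to $6n-5$.
\end{abstract}

\maketitle

\section{Introduction}

Nagy and Nordstr\"om \cite{NN} introduced the pentagonal Massey tensor $\cP$ and
proved two theorems about it. By \cite[Theorem 1.2]{NN}, its evaluation
$\overline\cP$ on the fundamental class identifies
$\Theta_8(\bigvee^rS^2)\otimes\Q$ with an explicit space of quintic tensors. By
\cite[Theorem 1.7]{NN}, $\cP$ and the Bianchi-Massey tensor $\cF$ of \cite{CN}
are the only obstructions to rational formality of a closed $(n{-}1)$-connected
$(5n{-}2)$-manifold. We extend the first theorem to arbitrary skeleta and higher
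dimensions, and we give integral versions of both.

Manifolds are smooth and oriented. Homology has integer coefficients unless
others are shown.

\subsection{Manifolds with a given skeleton}

Fix a simply-connected finite complex $K$ of dimension $d\ge2$ and an integer
$m\ge2d+3$. Put $k=\lfloor m/2\rfloor$, so that $d+k\le m-2$.

\begin{defn}
Consider closed simply-connected $m$-manifolds $M$ with a map $\varphi:K\to M$
that is an isomorphism on $H_i$ for $i\le k$, and with an oriented stable framing
of $\varphi^*TM$. Let $\Theta_m(K)$ be the set of these, up to diffeomorphisms
that preserve the map and the framing up to homotopy.
\end{defn}

This is an abelian group under connected sum along $K$ (\S\ref{ss:group}). For
$K=\bigvee^rS^2$ a framing exists exactly when $M$ is spin, and is then unique.
So for $m=8$ we recover the group of \cite{Nagy,NN}.

Let $A$ be the minimal Sullivan model of $K$ and $\Omega$ its complex of K\"ahler
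differentials, and set
\[ \cD_m(K)=H^{m-1}(\Omega). \]
This is the summand of Hodge weight one in the degree $m-2$ rational cohomology
of the free loop space of $K$. In \S\ref{s:tensor} we define a tensor
$\cT(M)\in\cD_m(K)^\vee$, which involves no choices and equals
$\overline\cP(M)$ on $\Theta_8(\bigvee^rS^2)$. Let $p(M)$ collect the Poincar\'e
duals of the rational Pontryagin classes $p_i(M)$ for $0<4i<m$.

\begin{thm}\label{thm:rational}
The group $\Theta_m(K)$ is finitely generated, and $(\cT,p)$ is an isomorphism
\[ \Theta_m(K)\otimes\Q\;\cong\;\cD_m(K)^\vee\oplus
\bigoplus_{0<4i<m}H_{m-4i}(K;\Q). \]
\end{thm}

As in \cite{Nagy,NN}, the proof follows Kreck's method \cite{Kreck} of bordism
over a Postnikov stage. The fundamental class in such a stage is also the basic
invariant in \cite{KT,CN}. When $K$ is a wedge of spheres, the manifolds come
from surgery on links, and the ranks of link groups were found by Crowley, Ferry
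and Skopenkov \cite{CFS}.

\subsection{The lattice of Massey products}

Now let $K=\bigvee^rS^n$ with $n\ge2$. Then $\cD_m(K)=0$ unless $m=j(n-1)+3$ for
an integer $j$. For $j=3$ the tensor is the cubic form of $M$, so we take
$j\ge4$. Let $V=H_n(K)$. The tensor $\cT(M)$ is equivalent to an integral tensor
$\mu(M)\in V^{\otimes j}$, given up to a universal sign by the Massey products
\[ \mu(M)(x_1,\dots,x_j)=\big(x_1\langle x_2,\dots,x_j\rangle\big)[M],
\qquad x_i\in H^n(M). \]
Theorem \ref{thm:rational}, like \cite[Theorem 1.2]{NN}, realises a tensor only
up to an unspecified multiple. We determine the image of $\mu$ exactly.

Place $V$ in degree $n-1$. Let $L=\bigoplus L_i$ be the Lie subring of the tensor
algebra $T(V)$ generated by $V$ under graded commutators, where $i$ is the
weight. Put
\[ D_j=\ker\big([\,,]:V\otimes L_{j-1}\to L_j\big). \]
Let $L'$ be the free graded quasi-Lie ring on $V$, whose only relations are
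graded antisymmetry and the Jacobi identity. Computing the bracket in $L'$
instead of $L$ gives a surjection $\partial:D_j\to\Tors L'_j$
(\S\ref{ss:quasi}). It has a 2-primary part $\partial_2$, which is zero unless
$j$ is even and $m\equiv3\bmod4$. Its only other part is a 3-primary one,
$\partial_3$, which is zero unless $3\mid j$ and $m$ is even.

\begin{thm}\label{thm:lattice}
Let $n\ge2$, $j\ge4$ and $m=j(n-1)+3$, with $(n,m)\ne(2,10),(2,18)$. The image of
$\mu$ on $\Theta_m(\bigvee^rS^n)$ consists of the $\lambda\in D_j$ that satisfy
both of the following conditions.
\begin{enumerate}
\item Either $\partial_2\lambda=0$, or $S^{(m-1)/2}$ has $n-1$ linearly
independent vector fields.
\item Either $\partial_3\lambda=0$, or
$[\iota,[\iota,\iota]]\in\pi_{m-2}(S^{m/3})$ is an $(n{-}1)$-fold suspension.
\end{enumerate}
\end{thm}

The two excluded cases come from maps of Hopf invariant one, and are settled in
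Proposition \ref{prop:hopf}. If $m\not\equiv n\bmod4$ then $p=0$, so these
results identify $\Theta_m(\bigvee^rS^n)$ modulo torsion with an explicit
lattice. We do not compute the torsion subgroup.

\begin{cor}\label{cor:all}
If $j=5$, or if $n=2$ and $m\not\equiv2\bmod4$, then every integer-valued tensor
in $D_j\otimes\Q$ is realised. In particular, a functional on the domain of the
pentagonal Massey tensor equals $\overline\cP(M)$ for some
$M\in\Theta_8(\bigvee^rS^2)$ if and only if it takes integer values on the
elements
\[ \star(x_1,\dots,x_5)=\sum_{\mathrm{cyc}}x_1\otimes(x_2x_3\wedge x_4x_5),
\qquad x_i\in H^2(K;\Z). \]
\end{cor}

The geometric input for Theorem \ref{thm:lattice} is Haefliger's work on links
\cite{Hae}. For odd $n$, the map $\partial_2$ is the one that defines the
higher-order Sato--Levine invariants of classical links \cite{CST}.

\subsection{The role of $\cP$ in integral formality}

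Let $R\subseteq\Q$ be a subring. Call $M$ \emph{formal over $R$} if $C^*(M;R)$ is
quasi-isomorphic to $H^*(M;R)$ as an associative DGA. In \S\ref{ss:inttensors} we
define versions $\cF_R$ and $\cP_R$ of the two tensors. Like the originals, they
use only cocycle representatives and primitives for quadratic relations.

\begin{thm}\label{thm:formal}
Let $n\ge2$, and let $M$ be a closed $(n{-}1)$-connected $m$-manifold with
$H^*(M;R)$ free. Suppose that $m\le6n-5$, or that $m=6n-4$ and $\frac16\in R$.
Then $M$ is formal over $R$ if and only if $\cF_R=0$ and $\cP_R=0$.
\end{thm}

So in dimension $5n-2$ the criterion holds over $\Z$ for $n\ge3$, and over
$\Z[\frac16]$ for $n=2$. We make no claim at the primes $2$ and $3$ when
$m=6n-4$.

In characteristic zero, Zhou \cite{Zhou} and Fiorenza--L\^e \cite{FL} showed that
the $A_\infty$-operations of arity at least five can be removed when $m\le6n-4$.
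The rational tensors were compared with the operations of arity three and four in
\cite{FL} and by Yang and Liu \cite{YL}. Emprin \cite[Theorem 3.3]{Emp} extended
Zhou's argument to other rings, but for this range it needs $30$ to be
invertible. The point of Theorem \ref{thm:formal} is to avoid these denominators.

\section{The tensor $\cT$}\label{s:tensor}

\subsection{The cohomology of a Postnikov stage}

Write $A=\Lambda U$ and $\Omega=A\otimes\delta U$. Here $\delta:A\to\Omega$ is
the universal derivation, which has degree $0$ and commutes with the
differential. The Postnikov stage $P_s$ of $K$ has minimal model
$A_s=\Lambda U^{\le s}$. The next lemma is an analogue of the Igusa--Orr
computation \cite{IO} of the third homology of free nilpotent groups.

\begin{lem}\label{lem:post}
If $d+s\le m-2$ and $2s+2\ge m$, then there is a natural isomorphism
$H^m(P_s;\Q)\cong\cD_m(K)$. These isomorphisms are compatible as $s$ varies.
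\end{lem}

\begin{proof}
Let $\Omega_s\subseteq\Omega$ be the subcomplex $A\otimes\delta U^{\le s}$, and
consider
\[ H^m(A_s)\longleftarrow H^{m-1}(A/A_s)\xrightarrow{\ \delta\ }
H^{m-1}(\Omega/\Omega_s)\longleftarrow H^{m-1}(\Omega), \]
where the quotients are quotients of complexes. The first map is the connecting
map. It is bijective because $H^{m-1}(A)=H^m(A)=0$.

The complex $\Omega_s$ has a finite filtration with quotients
$A\otimes\delta U^i$, $i\le s$. Its cohomology therefore lies in degrees at most
$d+s\le m-2$, and the third map is bijective.

The chain map $\delta:A/A_s\to A\otimes\delta U^{>s}$ is injective, since we are
in characteristic zero. In degrees below $2s+2$, and hence in degrees up to
$m-1$, it identifies both sides with $A_s\otimes U^{>s}$. So it is bijective on
$H^{m-1}$.
\end{proof}

\subsection{Definition of $\cT$}

Let $M\in\Theta_m(K)$. Poincar\'e duality gives $H_i(M)=0$ for $d<i<m-d$, so
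$\varphi$ is $(m{-}d{-}1)$-connected. For $s$ as in Lemma \ref{lem:post}, for
instance $s=k$, the map $K\to P_s$ therefore extends to a map $\psi:M\to P_s$,
uniquely up to homotopy.

\begin{defn}
$\cT(M)=\psi_*[M]\in H_m(P_s;\Q)\cong\cD_m(K)^\vee$.
\end{defn}

This does not depend on $s$. For $K=\bigvee^rS^2$ and $m=8$ we may take $s=3$.
By \cite[\S3.3]{NN}, the pentagonal Massey tensor of $P_3$ is an isomorphism onto
$H^8(P_3;\Q)$, and its dual carries $\psi_*[M]$ to $\overline\cP(M)$.

\section{The group $\Theta_m(K)$}

\subsection{Connected sum along $K$}\label{ss:group}

We may assume that $K$ is a polyhedron in $\mathbb R^{m-1}$. Let $N$ be the
product of a regular neighbourhood with $[-1,1]$. By immersion theory, a map
$\varphi:K\to M$ with a stable framing of $\varphi^*TM$ determines a regular
homotopy class of immersions $N\to M$. As $m\ge2d+2$, general position turns this
into an isotopy class of embeddings.

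Given two such manifolds, attach $N\times[0,1]$ to $(M\sqcup M')\times[0,1]$
along these embeddings, composing one of them with the reflection of $[-1,1]$.
The result is a bordism $W\simeq M\cup_KM'$, and its other end is the sum
$M\#_KM'$. The bordism is built from that end by handles of index at least
$m-d\ge k+2$. So the framed map $K\to W$ lifts uniquely to $M\#_KM'$, and the sum
lies in $\Theta_m(K)$ if $M$ and $M'$ do. As for ordinary connected sums,
uniqueness of the embeddings makes $\#_K$ commutative and associative, with zero
element $\partial(N\times[0,1])$.

\begin{lem}\label{lem:zero}
If $M\in\Theta_m(K)$ bounds a compact manifold $Y$ such that $K\to Y$ is a
homotopy equivalence, then $M=0$.
\end{lem}

\begin{proof}
The framed map $K\to Y$ gives an embedding of $N\times[0,1]$ in the interior of
$Y$. The complement is simply-connected by general position, and is an
h-cobordism by excision and duality. Hence it is a product.
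\end{proof}

For $M\in\Theta_m(K)$ let $C$ be the complement of the interior of $N$. The
inclusion $C\to M$ is $(m{-}d{-}1)$-connected, and
$H_i(C)\cong H^{m-i}(M,K)=0$ for $i>d$. Thus $\varphi$ lifts to a homotopy
equivalence $K\to C$. The manifold $\partial(C\times[0,1])$ is a sum of $M$ and
$-M$, and is zero by Lemma \ref{lem:zero}. So $\Theta_m(K)$ is a group.

\subsection{Comparison with bordism}

Let $B=P_k\times BO\langle k+2\rangle$, where the second factor is the
$(k{+}1)$-connected cover of $BO$. The map $K\to B$ that is constant in the
second factor is $(k{+}1)$-connected, so
\[ H_k(B)=H_{k+1}(B)=0. \]
For $M\in\Theta_m(K)$, the framing makes the stable normal bundle descend to the
$(k{+}1)$-connected space $M/K$. Together with $\psi$, this gives $M$ a normal
$B$-structure, the only one that extends the given structure on $K$. These
structures extend over the bordism $W$ above. We obtain a homomorphism $\eta$
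from $\Theta_m(K)$ to the bordism group $\Omega_m^B$.

\begin{lem}\label{lem:pd}
Let $Y$ be a compact $B$-manifold that is either
\begin{enumerate}
\item[(a)] closed of dimension $m$, or
\item[(b)] of dimension $m+1$, with boundary $M\in\Theta_m(K)$.
\end{enumerate}
Suppose that $Y\to B$ is $\lfloor\frac12\dim Y\rfloor$-connected. Then it factors
through a degree one normal map to a finite Poincar\'e pair $(X,\partial Y)$ such
that $X\to B$ is $(k{+}1)$-connected. In case (b), $K\to X$ is a homotopy
equivalence.
\end{lem}

\begin{proof}
We first check that $H_{k+1}(Y)$ is free. In case (a), its torsion is that of
$H_{m-k-2}(Y)\cong H_{m-k-2}(K)$, and this group is free because $m-k-2\ge d$. In
case (b) we have $H_i(Y,M)=0$ for $i<m-k$. Duality then shows that $H_{k+1}(Y)$
is free and that $H_i(Y)=0$ for $i>k+1$.

Attach finitely many $(k{+}1)$-cells to $Y$ to get a $(k{+}1)$-connected map
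$X_1\to B$. Then $H_k(X_1)=0$ and $H_{k+1}(X_1)$ is free. Since $H_{k+1}(B)=0$,
the map
\[ \pi_{k+2}(B,X_1)\cong H_{k+2}(B,X_1)\to H_{k+1}(X_1) \]
is onto. Attach $(k{+}2)$-cells along lifts of a basis to get $X\to B$. Then
$H_k(X)=H_{k+1}(X)=0$, and $Y\to X$ is an isomorphism on homology and cohomology
in all other degrees.

In case (a), $X$ has no homology or cohomology in degrees $k$ and $k+1$, nor in
degree $k-1$ when $m$ is even. This set of degrees is preserved by
$i\mapsto m-i$, so $X$ inherits Poincar\'e duality from $Y$.

In case (b), $K\to X$ is a homology isomorphism, and hence a homotopy
equivalence. So $H_{i+1}(X,M)$ is $H_i(M)$ for $i\ge m-d$ and is zero otherwise.
Duality for $(X,M)$ now follows from duality for $M$.

In both cases the bundle on $X$ is pulled back from $B$.
\end{proof}

\begin{prop}\label{prop:eta}
The kernel of $\eta$ is finite. Its image contains twice every class of signature
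zero.
\end{prop}

\begin{proof}
We use simply-connected surgery \cite{Bro}. Surgery below the middle dimension
achieves the connectivity needed in Lemma \ref{lem:pd}.

Suppose that $\eta(M)=0$, and apply case (b) to a null-bordism. The surgery
obstruction can be cancelled by a boundary connected sum with a plumbing, whose
boundary is a homotopy sphere $\Sigma$. After surgery, Lemma \ref{lem:zero} gives
$M\#\Sigma=0$. There are only finitely many $\Sigma$ \cite{KM}.

Next let $Y$ be as in case (a), with signature zero. If the surgery obstruction
vanishes, then $Y$ is $B$-bordant to a manifold $M\simeq X$. Lifting $K\to B$ to
$M$ makes $M$ an element of $\Theta_m(K)$ with $\eta(M)=[Y]$.

The only possible obstruction is an Arf invariant, when $m\equiv2\bmod4$. It is
the Arf invariant of the quadratic form that the $B$-structure defines on
$H_k(Y)\cong\pi_{k+1}(B,Y)$. In this case lift $K$ to $Y$ and replace $Y$ by
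$Y\#_KY$, which represents $2[Y]$ and is again $k$-connected over $B$. Spheres of
dimension $k$ can be moved off $K$. So the new form is the sum of two copies of
the old one, and its Arf invariant is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
The group $\Omega^B_m$ is finitely generated, and hence so is $\Theta_m(K)$. A
product of two Pontryagin classes of $BO\langle k+2\rangle$ has degree greater
than $m$. Therefore
\[ \Omega_m^B\otimes\Q\cong H_m(B;\Q)\cong H_m(P_k;\Q)\oplus
\bigoplus_{k+2\le4i\le m}H_{m-4i}(K;\Q). \]
For $0<4i<k+2$, both $p_i(M)$ and $H_{m-4i}(K)$ vanish. The summand with $4i=m$,
if there is one, is detected by the signature, which is zero on $\Theta_m(K)$.
The other components of $\eta(M)$ are $\cT(M)$ and $p(M)$. Now apply Proposition
\ref{prop:eta}.
\end{proof}

\section{Computing the lattice for wedges of spheres}

In this section $K=\bigvee^rS^n$ and $q=n-1$. Let $\iota_i\in\pi_n(K)$ be the
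inclusions, $v_i\in V$ their homology classes and $x_i$ the dual basis. Let
\[ h:\pi_{*+1}(K)\to H_*(\Omega K)=T(V) \]
be the Hurewicz map of the loop space. Its kernel is the torsion subgroup. We
give Whitehead products the signs of Samelson products, so that $h$ preserves
brackets. We write $E$ for suspension.

\subsection{Attaching maps}

Let $M\in\Theta_m(K)$. Let $a_i\in\pi_{m-n-1}(K)$ be the boundary of the
Poincar\'e dual of $x_i$ in $H_{m-n}(M)\cong\pi_{m-n}(M,K)$, and define
\[ \mu(M)=\sum_iv_i\otimes h(a_i). \]
This is zero unless $m=jq+3$, in which case it lies in $V^{\otimes j}$. The
$h(a_i)$ are the differentials of the $(m{-}n)$-cells in the Adams--Hilton model
\cite{AH}. That model is dual to an $A_\infty$-model of the cochains, which gives
the usual description of $\mu(M)$ by Massey products stated in the introduction.
These products have no indeterminacy, since $H^i(M)=0$ for $n<i<m-n$.

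\begin{lem}
There is an injective linear map, independent of $M$, that takes $\cT(M)$ to
$\mu(M)$.
\end{lem}

\begin{proof}
Take $s=m-n-2$ in Lemma \ref{lem:post}. The degree $m-1$ part of $A/A_s$ is
$U^{m-1}\oplus(U^n\otimes U^{s+1})$, and the second summand consists of cocycles.
The Lie algebra $\pi_*(K)\otimes\Q$ is generated by the $\iota_i$. So the
differential of a non-zero element of $U^{m-1}$ has a non-zero component in
$U^n\otimes U^{m-n}$, and there are no other cocycles.

Hence $H^m(P_s;\Q)$ is spanned by the classes $x_i\,dz$ with $z\in U^{s+1}$. The
class $dz$ is a component of the $k$-invariant of $P_{s+1}\to P_s$. Its pullback
to $M$ is the corresponding component of the obstruction to extending
$K\to P_{s+1}$. Thus $\cT(M)$ takes the value $\pm\langle z,a_i\rangle$ on
$x_i\,dz$.
\end{proof}

From now on $m=jq+3$ with $j\ge4$.

\begin{prop}\label{prop:haef}
The image of $\mu$ is the set of tensors $\sum v_i\otimes h(a_i)$, where
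$a_i\in\pi_{m-n-1}(K)$ and $\sum[\iota_i,a_i]=0$.
\end{prop}

\begin{proof}
We have $\partial N=\#^r(S^n\times S^{m-n-1})$. The inclusion
$\partial N\to C\simeq K$ sends the two spheres of the $i$th summand to $\iota_i$
and, up to a common sign, $a_i$. The top cell of $\partial N$ then gives
$\sum[\iota_i,a_i]=0$.

For the converse, consider links of $r$ unknotted $(m{-}n{-}1)$-spheres in $S^m$.
The meridians define a map from $K$ to the complement, which is an isomorphism on
$\pi_{m-n-1}$. So the standard push-offs of the components define classes
$a_i\in\pi_{m-n-1}(K)$. By Haefliger's exact sequence
\cite[Th\'eor\`eme 1.3]{Hae}, a tuple $(a_i)$ arises in this way if
$\sum[\iota_i,a_i]=0$ and each $a_i$ projects to zero in the $i$th sphere.
Surgery on the link, with the meridians as $\varphi$, gives an element of
$\Theta_m(K)$ with attaching maps $a_i$.

Now take any tuple with $\sum[\iota_i,a_i]=0$, and let $b_i\in\pi_{m-n-1}(S^n)$
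be the $i$th projection of $a_i$. Projecting the relation gives $[\iota,b_i]=0$.
Also $b_i$ is torsion, since $j\ge4$. So we may replace $a_i$ by
$a_i-\iota_i\circ b_i$ without changing the relation or the tensor.
\end{proof}

\subsection{Whitehead products}\label{ss:quasi}

Fix a system of basic products $u$ in the $v_i$. A product of weight $e$ has
degree $|u|=eq$. We use the same symbol for an element of $L'$ and for its images
in $\pi_{*+1}(K)$ and $T(V)$. We need the following classical results.

\begin{enumerate}
\item[(W1)] $\pi_t(K)=\bigoplus_uu\circ\pi_t(S^{|u|+1})$, and the basic products
are part of a $\Z$-basis of $T(V)$ \cite{Hil55}.
\item[(W2)] $L'$ is a direct sum of cyclic groups \cite{Hil56}. The generators of
infinite order are the $u$, and the $[u,u]$ with $|u|$ odd. The others are the
$[u,u]$ with $|u|$ even, of order $2$, and the $[u,[u,u]]$ with $|u|$ odd, of
order $3$.
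\item[(W3)] For $w\in\pi_{a+1}(K)$ and $\alpha\in\pi_t(S^{a+1})$,
\[ [\iota_i,w\circ\alpha]=\pm[\iota_i,w]\circ E^q\alpha
\pm[[\iota_i,w],w]\circ E^qH_2\alpha\pm\cdots. \]
The $e$th term has $e$ copies of $w$, and the Hopf invariants
$H_e:\pi_t(S^{a+1})\to\pi_t(S^{ea+1})$ are homomorphisms \cite[\S7]{BB}.
\item[(W4)] On an even-dimensional sphere, $[\iota,[\iota,\iota]]$ is a
suspension and is killed by $3$ \cite[\S6]{Hil55}.
\item[(W5)] For $a>2q$, the square $[\iota,\iota]\in\pi_{2a-1}(S^a)$ is a
$q$-fold suspension if and only if $S^a$ has $q$ linearly independent vector
fields \cite{Jam}. The number of such fields is given in \cite{Ad62}.
\end{enumerate}

By (W2), the kernel of $L'\to L$ is $\Tors L'$. The Jacobi identity shows that
the torsion generators are central. So for $\lambda=\sum v_i\otimes l_i\in D_j$,
the element
\[ \partial\lambda=\sum[v_i,l_i']\in\Tors L'_j \]
does not depend on the lifts $l'_i\in L'_{j-1}$ of the $l_i$. The map $\partial$
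is onto because $L'_j=[V,L'_{j-1}]$.

We can change the $a_i$ by torsion elements without changing the tensor. The
next lemma describes the effect on $\sum[\iota_i,a_i]$. Let
\[ S=\Big\{\sum[\iota_i,t_i]\;:\;t_i\in\Tors\pi_{m-n-1}(K)\Big\}
\subseteq\pi_{m-2}(K). \]

\begin{lem}\label{lem:S}
We have $S=\bigoplus_uu\circ S_u$, where $S_u\subseteq\pi_{m-2}(S^{|u|+1})$ is
generated by the elements
\[ E^q\alpha,\qquad[\iota,\iota]\circ E^q\alpha,\qquad
[\iota,[\iota,\iota]]\circ E^q\alpha. \]
Here $\alpha$ runs over torsion elements in the appropriate homotopy groups of
spheres, and the first type is omitted if $u$ has weight one.
\end{lem}

\begin{proof}
Let $S'$ be generated by the elements $w\circ E^q\alpha$, where $w\in L'$ has
weight $e\ge2$ and $\alpha\in\pi_{m-n-1}(S^{(e-1)q+1})$ is torsion. These
elements are additive in $w$, because $E^q\alpha$ is a suspension. Expanding $w$
by (W2) therefore gives $S'=\bigoplus u\circ S_u$.

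By (W1), a torsion element of $\pi_{m-n-1}(K)$ is a sum of terms $u\circ\alpha$
with $\alpha$ torsion. So $S\subseteq S'$ by (W3).

We show that $w\circ E^q\alpha\in S$ by descending induction on $e$. For $e\ge j$
we have $\alpha=0$. In general we may assume that $w=[v_i,w']$. By (W3),
$w\circ E^q\alpha$ differs from $\pm[\iota_i,w'\circ\alpha]\in S$ by generators
of $S'$ of greater weight.
\end{proof}

\subsection{The image of $\mu$}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
By (W1) and Serre's finiteness theorem, $\pi_{m-n-1}(K)$ is generated modulo
torsion by two kinds of element. The first are the basic products of weight
$j-1$. The second are the composites $u\circ\beta$, where $u$ has weight
$(j-1)/2$ and odd degree, and $\beta$ has minimal positive Hopf invariant. By
\cite{Ad60} we may take $\beta=\pm[\iota,\iota]$ unless $|u|\in\{1,3,7\}$. Since
$u$ has weight at least two, that happens only in the two excluded cases. Hence
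$h(\pi_{m-n-1}(K))=L_{j-1}$.

By Proposition \ref{prop:haef}, the image of $\mu$ is now the set of
$\lambda\in D_j$ such that $\partial\lambda$ maps into $S$. Write
\[ \partial\lambda=\sum_u\epsilon_u[u,u]+\sum_u\epsilon'_u[u,[u,u]],\qquad
\epsilon_u\in\Z/2,\quad\epsilon'_u\in\Z/3. \]
The first sum is over basic products of weight $j/2$ and even degree, and the
second over those of weight $j/3$ and odd degree. All these weights are at least
two. By Lemma \ref{lem:S} we can test each $u$ separately. For $j=2e$ or $j=3e$
the group $\pi_{(j-1)q+1}(S^{(e-1)q+1})$ is finite, so $S_u$ contains all
$q$-fold suspensions.

If $u$ has weight $j/2$, its sphere is $S^{(m-1)/2}$. The generators of $S_u$ of
the second and third types vanish for dimensional reasons. So
$[\iota,\iota]\in S_u$ exactly when it is a $q$-fold suspension. As
$(m-1)/2>2q$, (W5) turns this into condition (1).

If $u$ has weight $j/3$, its sphere is $S^{m/3}$, and the generators of the third
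type vanish. Suppose that
\[ [\iota,[\iota,\iota]]=E^q\alpha+[\iota,\iota]\circ E^q\alpha' \]
with $\alpha$ and $\alpha'$ torsion. By (W4) we may take both to be 3-primary.
The Hopf invariant vanishes on suspensions, so applying it and using (W4) gives
$2E^q\alpha'=0$. Hence $E^q\alpha'=0$. So $[\iota,[\iota,\iota]]\in S_u$ exactly
when it is a $q$-fold suspension, which is condition (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
If $j=5$ then $\partial=0$. If $n=2$, conditions (1) and (2) always hold, by (W4)
and because odd spheres have a nowhere zero vector field. Under either hypothesis
of the corollary, no basic product has weight $(j-1)/2$ and odd degree. So
$L_{j-1}$ is a direct summand of $V^{\otimes(j-1)}$ by (W1) and (W2), and
$D_j=(D_j\otimes\Q)\cap V^{\otimes j}$.

In dimension $8$ we have $\overline\cP(M)\circ\star=\pm\mu(M)$ by
\cite[Proposition 1.6]{NN}, so integrality is necessary. Conversely, let $\ell$
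be a functional with $\ell\circ\star$ integral. A non-zero multiple of $\ell$ is
realised, so $\ell\circ\star\in D_5\otimes\Q$. By the first part,
$\ell\circ\star=\overline\cP(M)\circ\star$ for some $M$. The image of $\star$
spans the domain \cite[\S3.4]{NN}, and hence $\ell=\overline\cP(M)$.
\end{proof}

\begin{prop}\label{prop:hopf}
Let $n=2$ and $m=10$ or $18$. The image of $\mu$ consists of the tensors in
$D_j\otimes\Q$ of the form
\[ \sum_iv_i\otimes\Big(l_i+\sum_u\epsilon_{iu}u^2\Big)
\quad\text{with}\quad\sum_{i,u}\epsilon_{iu}[v_i,u]\in2L. \]
Here $l_i\in L_{j-1}$, $\epsilon_{iu}\in\Z$, and $u$ runs over the basic products
of weight $e=(m-4)/2$.
\end{prop}

\begin{proof}
Let $\beta\in\pi_{2e+1}(S^{e+1})$ be the Hopf map, with its sign chosen so that
$h(u\circ\beta)=u^2$. Modulo torsion, any tuple has the form
$a_i=l'_i+\sum\epsilon_{iu}\,u\circ\beta$ with $l'_i\in L'_{j-1}$. By (W3),
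\[ \sum[\iota_i,a_i]=\pm y\circ E\beta+z,\qquad
y=\sum\epsilon_{iu}[v_i,u]\in L'_{e+1},\quad z\in L'_j. \]
We must decide when this lies in $S$. If the tensor lies in $D_j\otimes\Q$, then
$z$ is torsion. Since $j$ is odd, $z$ is a sum of elements $[w,[w,w]]$, and these
lie in $S$ by (W4).

Expand $y$ by (W2). A square in $y$ comes from an odd sphere, where
$[\iota,\iota]=E\alpha$. It contributes $E(\alpha\circ\beta)$, with
$\alpha\circ\beta$ in the finite group $\pi_7(S^2)$ or $\pi_{15}(S^4)$, so its
contribution lies in $S$. For a basic product $w$ of weight $e+1$ we have
$S_w=E(\Tors\pi_{2e+1}(S^{e+1}))$. This has index two in the cyclic group
$\pi_{2e+2}(S^{e+2})$, which is generated by $E\beta$ \cite{Toda}. So the
condition is that the coefficient of every $w$ in $y$ is even.
\end{proof}

\section{Formality over the integers}

In this section $M$ and $R$ are as in Theorem \ref{thm:formal}. Now $A$ denotes
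the $R$-valued cochain algebra of a triangulation of $M$. Write $H$ for its
cohomology, $\bar H=H^{>0}$, and $\int$ for evaluation on a fundamental cycle.

\subsection{Defining $\cF_R$ and $\cP_R$}\label{ss:inttensors}

Let $b:H\otimes\bar H^{\otimes j}\to H\otimes\bar H^{\otimes(j-1)}$ be the
Hochschild boundary. Let $\cO_j$ be the module of $R$-valued functionals on the
degree $m+j-2$ part of $H\otimes\bar H^{\otimes j}$, modulo those of the form
$g\circ b$. By Poincar\'e duality, $\cO_j$ is the module of normalised Hochschild
cochains $\bar H^{\otimes j}\to H$ of degree $2-j$, modulo coboundaries.

Since $H$ is free, $A$ has a strictly unital minimal $A_\infty$-model
$(H,m_2,m_3,\dots)$ \cite{Kad}, and $M$ is formal if and only if there is one
with $m_j=0$ for all $j\ge3$. If $m_i=0$ for $3\le i<j$ and $[m_j]=0$ in
$\cO_j$, then $m_j$ can be removed without changing the lower operations.

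A \emph{cochain choice} $c$ consists of a linear choice of cocycles
$\alpha:H\to A$ with $\alpha(1)=1$, and a bilinear map $\gamma$ of degree $-1$
with
\[ d\gamma(x,y)=\alpha(x)\alpha(y)-\alpha(xy),\qquad\gamma(1,x)=\gamma(x,1)=0. \]
It determines the cocycles
\[ \tau(x,y,z)=\gamma(x,y)\alpha(z)-(-1)^{|x|}\alpha(x)\gamma(y,z)
+\gamma(xy,z)-\gamma(x,yz). \]
For $x_i$ of degree $d_i$ write $\alpha_0=\alpha(x_0)$,
$\gamma_{12}=\gamma(x_1,x_2)$, and so on. Normalise the sign of the cup-one
product by
\[ d(a\cup_1a')+da\cup_1a'+(-1)^{|a|}a\cup_1da'=aa'-(-1)^{|a||a'|}a'a. \]

\begin{defn}
Let $\cF_R\in\cO_3$ be the class of $(-1)^{d_0}\int\alpha_0\tau_{123}$. If $\tau$
takes exact values, let $\cP_c\in\cO_4$ be the class of
\begin{multline*}
\int\Big((-1)^{d_1+d_2}\alpha_0\gamma_{12}\gamma_{34}
+(-1)^{d_0+d_1}\gamma_{01}\tau_{234}\\
+(-1)^{d_0+md_4}\gamma_{40}\tau_{123}
+(-1)^{d_0}(\alpha_0\tau_{123})\cup_1\alpha_4\Big).
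\end{multline*}
We write $\cP_R=0$ if $\cP_c=0$ for some such $c$.
\end{defn}

For commutative cochains, and even classes whose cyclically adjacent products
vanish, the integrand is the pentagonal sum
$\sum_{\mathrm{cyc}}\alpha_0\gamma_{12}\gamma_{34}$ of \cite{NN}.

\begin{lem}\label{lem:m34}
We have $\cF_R=0$ and $\cP_R=0$ if and only if $A$ has a minimal model with
$m_3=m_4=0$.
\end{lem}

\begin{proof}
Up to sign, cochain choices are the first two components of quasi-isomorphisms
from minimal models to $A$, and $m_3=\pm[\tau]$. So $\cF_R=0$ exactly when there
is a choice with $\tau=d\sigma$ for some $\sigma$. Then $\sigma$ serves as the
third component, and $m_4=\pm[\rho]$, where
\begin{multline*}
\rho=\alpha_1\sigma_{234}+\sigma_{123}\alpha_4
+(-1)^{d_1+d_2}\gamma_{12}\gamma_{34}\\
-\sigma(x_1x_2,x_3,x_4)+\sigma(x_1,x_2x_3,x_4)-\sigma(x_1,x_2,x_3x_4).
\end{multline*}
Put $g=\int\alpha_0\sigma_{123}$ and $\epsilon=(-1)^{d_4(m-d_4)}$. Then
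\begin{multline*}
\int\alpha_0\rho-g\circ b=\int\Big((-1)^{d_1+d_2}\alpha_0\gamma_{12}\gamma_{34}
+(d\gamma_{01})\sigma_{234}+\epsilon(d\gamma_{40})\sigma_{123}\\
+(\alpha_0\sigma_{123}\alpha_4-\epsilon\,\alpha_4\alpha_0\sigma_{123})\Big).
\end{multline*}
Integrate the second and third terms by parts, and apply the cup-one identity to
the last. The result is the formula for $\cP_c$, so $\cP_c=\pm[m_4]$.
\end{proof}

\subsection{The cyclic bicomplex}

Given a minimal model, shift the degrees of $\bar H$ down by one and let
$T=\bigoplus_{i\ge1}\bar H^{\otimes i}$. Let $t$ be cyclic rotation with Koszul
signs, and let $\mathsf N=1+t+\dots+t^{i-1}$ on words of length $i$. The
operations define a bar differential $\mathbf b'$ and a Hochschild differential
$\mathbf b$ on $T$, which satisfy
\[ \mathbf b(1-t)=(1-t)\mathbf b',\qquad\mathbf b'\mathsf N=\mathsf N\mathbf b. \]
We write $b'$ and $b$ for their parts that involve only $m_2$. These satisfy the
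same identities. The cyclic bicomplex $CC(\bar H)$ is the total complex of
\[ (T,\mathbf b)\xleftarrow{1-t}(T,-\mathbf b')\xleftarrow{\ \mathsf N\ }
(T,\mathbf b)\xleftarrow{1-t}\cdots. \]
It is functorial for $A_\infty$-morphisms \cite{Qui}.

\begin{lem}\label{lem:inj}
Let $I$ be an $R$-module. A non-zero element of $\bar H\otimes I$, viewed in
column $0$, is not a boundary in $CC(\bar H)\otimes I$.
\end{lem}

\begin{proof}
Map to $CC(A)$, which computes the homotopy orbits of the circle action on the
Hochschild complex of $A$. As $A$ is an $E_\infty$-algebra over $R$, that complex
is the tensor $A\otimes S^1$ in $E_\infty$-algebras \cite{MSV}. Collapsing $S^1$
to a point is equivariant. It therefore induces a left inverse to $A\to CC(A)$ in
the derived category of $R$. All the complexes are free over $R$, so this remains
true after tensoring with $I$.
\end{proof}

\subsection{Formality criterion}

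\begin{proof}[Proof of Theorem \ref{thm:formal}]
Necessity follows from Lemma \ref{lem:m34}. For sufficiency, start from a minimal
model with $m_3=m_4=0$. The values of $m_j$ have degree at least $j(n-1)+2$. So
$m_j=0$ for $j\ge7$, and $m_6=0$ unless $m=6n-4$. It remains to prove the
following claim.

\smallskip
\emph{Let $j=5$, or let $j=6$ and $\frac16\in R$. If $m_i=0$ for $3\le i<j$, then
$[m_j]=0$ in $\cO_j$.}
\smallskip

Put $D=m+j-2$, so that $D<(j+1)n$. Every Hochschild chain in
$H\otimes\bar H^{\otimes j}$ of unshifted degree $D$ then has the form
$1\otimes w$. It is a cycle exactly when $tw=w$ and $b'w=0$.

Let $I=\Q\oplus\Q/R$. Homomorphisms to $I$ separate the elements of the finitely
generated module $\cO_j$, and $\Hom(\cO_j,I)$ is the module of these cycles with
coefficients in $I$. So it is enough to show that $m_j(w)=0$ for every
$w\in\bar H^{\otimes j}\otimes I$ of unshifted degree $D$ with $tw=w$ and
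$b'w=0$.

Give a word $x_1\otimes\dots\otimes x_i$ the \emph{size}
$\sum_l\lfloor d_l/n\rfloor$. Let $T_i$ be the span of the words of length $i$,
unshifted degree $D$ and size $j$. No word of degree $D$ has size greater than
$j$, and multiplying two letters cannot decrease the size. Hence $b$ and $b'$ map
$T_i$ to $T_{i-1}$, and $w\in T_j\otimes I$.

If a group of rotations fixes the degree sequence of a word in $T_i$, then its
order divides both $i$ and $j$. That order is a unit in $R$ unless $i=j=5$. With
this one exception, $T_i$ is therefore projective over $R[\Z/i]$. So on
$T_i\otimes I$ we have
\[ \ker(1-t)=\operatorname{im}\mathsf N,\qquad
\ker\mathsf N=\operatorname{im}(1-t). \]
The first equality also holds for $i=j=5$. Indeed, the only non-free orbits of
basis words are the words $x^{\otimes5}$. On these $\mathsf N$ is multiplication
by $5$, and $I$ is divisible.

Choose $z_0\in T_j\otimes I$ with $\mathsf Nz_0=w$. Then $\mathsf Nbz_0=b'w=0$,
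so $bz_0=-(1-t)z_1$ for some $z_1\in T_{j-1}\otimes I$. Next
$(1-t)b'z_1=-b^2z_0=0$, so $b'z_1=\mathsf Nz_2$ for some
$z_2\in T_{j-2}\otimes I$. Continue until the length is one, and place $z_i$ in
column $i$.

The sum $z=\sum z_i$ is a cycle for the part of the differential of
$CC(\bar H)\otimes I$ that involves no higher operations. The only higher
operation that can act on $z$ is $m_j$, and it acts only on $z_0$, once for each
rotation. So the full differential of $z$ is $m_j(\mathsf Nz_0)=m_j(w)$, which
lies in $\bar H\otimes I$ in column $0$. By Lemma \ref{lem:inj}, $m_j(w)=0$.
\end{proof}

\end{document}
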